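\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\der}{\mathbb{D}}
\newcommand{\ho}{\operatorname{Ho}}
\newcommand{\To}{\longrightarrow}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\we}{\stackrel{\sim}{\rightarrow}}

\begin{document}

\title{An elementary proof of Maltsiniotis's first conjecture for $K_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that Waldhausen $K$-theory and
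derivator $K$-theory agree in degrees $0$ and $1$ for Waldhausen categories
with cylinders and saturated weak equivalences, and hence for exact
categories. The proof needs no presentation of $K_1$, no homotopy relation on
morphisms, and no simplicial or $\infty$-categorical localization.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theequation}{\Alph{equation}}

By a theorem of Schlichting \cite{Sch}, no $K$-theory of triangulated
categories can both satisfy localization and recover Quillen's $K$-theory of
an exact category $\E$ from its bounded derived category. The triangulated
derivator $\der\E$ carries more information, since it also records the
derived categories of diagrams in $\E$. Maltsiniotis \cite{Mal} defined its
$K$-theory, constructed homomorphisms
\[\rho_n\colon K_n(\E)\To K_n(\der\E),\quad n\geq0,\]
and conjectured that they are bijective. He settled the case $n=0$. The case
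$n=1$ is due to Muro \cite{Mur}, and it is the result that we prove again
here.

\begin{thm}\label{A}
For every exact category $\E$, the homomorphism
$\rho_1\colon K_1(\E)\to K_1(\der\E)$ is an isomorphism.
\end{thm}

Muro's theorem is in fact more general. A Waldhausen category $\W$ with
cylinders and saturated weak equivalences has a right pointed derivator
$\der\W$ \cite{Cis1}, whose $K$-theory was defined by Garkusha \cite{Gar1},
and there are comparison homomorphisms
\[\mu_n\colon K_n(\W)\To K_n(\der\W),\quad n\geq0.\]

\begin{thm}\label{B}
If $\W$ is a Waldhausen category with cylinders whose weak equivalences are
saturated, then $\mu_0$ and $\mu_1$ are isomorphisms. In addition, $\mu_2$ is
surjective.
\end{thm}

Two earlier proofs are relevant. Muro presents the $1$-types of both
$K$-theory spectra by generators and relations as stable quadratic modules,
following \cite{MT}. He then builds an inverse to the comparison morphism by
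means of the homotopy calculus of fractions and checks the relations.

The closest work is that of Raptis \cite[Section 5]{Rap}, to whom the
statement on $\mu_2$ is due. He proves that the comparison map is
$2$-connected for pointed $\infty$-categories with finite colimits, by
estimating its connectivity in each degree of the $S_\bullet$-construction.
That argument is short, but it starts from an $\infty$-category. To deduce
Theorem \ref{B} from it, one has to form the $\infty$-categorical localization
of $\W$, show that it has finite colimits, and identify its $K$-theory and its
derivator with those of $\W$. This rests on substantial theorems about
localizations, see \cite{BM,Cis2} and \cite[Chapter 7]{Cis3}.

We keep Raptis's idea of working degree by degree, and we do without these
theorems. All we need about $\W$ is that inverting the weak equivalences
\emph{among themselves} yields the groupoid of isomorphisms of $\ho\W$
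(Theorem \ref{core}). We obtain this from one push-out and a Yoneda argument.
The point is to use the Yoneda argument twice, first for $\W$ and then for its
subcategory of weak equivalences. The two localizations are then described by
the same cospans, so we never have to compose fractions or verify a relation.

The ingredients have precedents. Cospans modulo maps of cospans, or their
duals, describe morphisms of homotopy categories in \cite{DK,Weiss,Jar,Cis2},
and push-outs are the usual tool for handling them. Lemma \ref{yoneda} is a
version for ordinary categories of Cisinski's approach to fractions
\cite[Section 7.2]{Cis3}. Theorem \ref{core} is the part in dimensions $\leq1$
of the description of the nerve of the weak equivalences by homotopy
automorphisms, see \cite{BM}, and it is implicit in \cite[Section 5]{Mur}. None
of these results is assumed below. Our contribution is the direct route
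through them.

Theorem \ref{A} follows from Theorem \ref{B} as in \cite{Mur}. The category
$C^b(\E)$ of bounded complexes satisfies the hypotheses of Theorem \ref{B}
(Example \ref{complexes}), its derivator is $\der\E$, and $\rho_n=\mu_n\tau_n$,
where $\tau_n\colon K_n(\E)\to K_n(C^b(\E))$ is induced by placing objects in
degree $0$. The Gillet--Waldhausen theorem says that every $\tau_n$ is
bijective, see \cite[Theorem 1.11.7]{TT} and \cite[Section V.2]{Weibel}.

All categories to which we apply $K$-theory or localization are small. For
background on nerves and realizations the reader may consult \cite{GJ}.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Waldhausen categories with cylinders}

This section fixes the terminology and proves two standard facts on
factorizations.

\begin{defn}
A \emph{Waldhausen category} \cite{Wal} is a category $\W$ with a chosen zero
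object $0$, a subcategory of \emph{cofibrations} $\into$, and a subcategory
$w\W$ of \emph{weak equivalences} $\we$. Both subcategories contain all
isomorphisms, and the following axioms hold.
\begin{itemize}
\item Each $0\to A$ is a cofibration.
\item The push-out of a cofibration along any morphism exists and is a
cofibration.
\item (Gluing) An objectwise weak equivalence between two diagrams of the form
$X\leftarrow A\into A'$ induces a weak equivalence between their push-outs.
\end{itemize}
We write $\zeta\colon\W\to\ho\W$ for the universal functor inverting the weak
equivalences. We call $\W$ \emph{saturated} if $\zeta$ inverts no other
morphism. The weak equivalences then have the 2 out of 3 property. We say that
$\W$ \emph{has cylinders} if the folding map of every object $A$ has a
factorization
\[A\vee A\stackrel{(i_0,i_1)}{\into}IA\stackrel{p}{\To}A\]
in which $p$ is a weak equivalence.
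\end{defn}

A cofibration is \emph{trivial} if it is a weak equivalence. Any push-out of a
trivial cofibration $A\into A'$ is a trivial cofibration: apply the gluing
axiom to the map from $X\leftarrow A=A$ to $X\leftarrow A\into A'$.

\begin{exm}\label{complexes}
In $C^b(\E)$ the cofibrations are the degreewise admissible monomorphisms, and
the weak equivalences are the maps inducing isomorphisms on cohomology,
computed in the abelian envelope of $\E$. Cohomology factors through
$\ho C^b(\E)$, so $C^b(\E)$ is saturated. The usual mapping cylinder of the
identity of a complex is a cylinder.
\end{exm}

The first fact goes back to Brown \cite{Bro}.

\begin{lem}\label{brown}
Let $\W$ be saturated with cylinders. Every morphism of $\W$ is a cofibration
followed by a weak equivalence, and a functor on $\W$ which inverts trivial
cofibrations inverts all weak equivalences.
\end{lem}

\begin{proof}
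Given $f\colon A\to B$, let $(j,k)\colon A\vee B\into M$ be the push-out of
$(i_0,i_1)$ along $1\vee f$. Both $j$ and $k$ are cofibrations. The maps $fp$
and $(f,1)$ induce $r\colon M\to B$ with $rj=f$ and $rk=1$. Since $pi_1=1$, the
cofibration $i_1$ is trivial, and so is $k$, which is its push-out along $f$.
Hence $r$ is a weak equivalence, and $f=rj$ is the required factorization. If
$f$ is a weak equivalence then $j$ is trivial too, and a functor inverting $j$
and $k$ inverts $r$ and $f$.
\end{proof}

The \emph{cofiber sequences} $A\into B\onto B/A$, where $B/A$ is a push-out
$0\cup_AB$, form a Waldhausen category $S_2\W$ \cite[1.1--1.3]{Wal}. Its weak
equivalences are defined objectwise. A morphism from $A\into B\onto B/A$ to
$A'\into B'\onto B'/A'$ is a cofibration when $A\to A'$ and $A'\cup_AB\to B'$
are cofibrations.

\begin{lem}\label{S2}
If $\W$ is saturated with cylinders, then so is $S_2\W$.
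\end{lem}

\begin{proof}
The three evaluation functors $S_2\W\to\W$ descend to homotopy categories. A
morphism inverted in $\ho S_2\W$ is therefore objectwise inverted in $\ho\W$,
so it is a weak equivalence.

Given any morphism of $S_2\W$, with the notation above, use Lemma \ref{brown}
to choose factorizations
\[A\into A''\we A',\qquad A''\cup_AB\into B''\we B'.\]
Then $A''\to B''$ is a cofibration, and $B''/A''\to B'/A'$ is a weak
equivalence by gluing. So the morphism factors through
$A''\into B''\onto B''/A''$ as a cofibration followed by a weak equivalence.
This applies in particular to folding maps.
\end{proof}

\section{The two $K$-theories}

For $n\geq0$, let $S_n\W$ be the category of commutative diagrams
$(A_{ij})_{0\leq i\leq j\leq n}$ in $\W$ such that $A_{ii}=0$ and
$A_{ij}\into A_{ik}\onto A_{jk}$ is a cofiber sequence for $i\leq j\leq k$,
with objectwise weak equivalences. Thus $S_0\W$ is the terminal category,
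$S_1\W=\W$, and $S_2\W$ is the category just considered. These form a
simplicial category $S_\bullet\W$ whose operators preserve weak equivalences.

Write $i\C$ for the groupoid of isomorphisms of a category $\C$, and $|\C|$
for the realization of its nerve. The localization functors give a map of
simplicial spaces
\begin{equation}\label{z}
z_n\colon|wS_n\W|\To|i\ho S_n\W|,\quad n\geq0.
\end{equation}
If $\W$ is saturated with cylinders, then $\mu_m$ is the homomorphism induced
by the realization of \eqref{z},
\[\mu_m\colon K_m(\W)=\pi_{m+1}|wS_\bullet\W|\To
\pi_{m+1}|i\ho S_\bullet\W|=K_m(\der\W).\]
This is Garkusha's model for derivator $K$-theory \cite[Corollary 4.3]{Gar2},
in the generality recorded in \cite[Section 2]{MR}. It is also the model used
in \cite{Mur}, and derivators play no further role.

A map of spaces is \emph{$k$-connected} if, for all base points, it is
bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. For $k=0$ this means
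surjective on $\pi_0$, and for $k<0$ there is no condition. We quote two
general facts from simplicial homotopy theory.

\begin{lem}\label{nerve}
The fundamental groupoid of $|\C|$, with the objects of $\C$ as base points, is
naturally the groupoid $\Pi\C$ obtained by inverting all morphisms of $\C$. If
$\C$ is a groupoid, then $\pi_i|\C|=0$ for $i\geq2$ and all base points.
\end{lem}

For this see \cite[Chapter I and Section III.1]{GJ}.

\begin{lem}\label{real}
Let $X\to Y$ be a map of bisimplicial sets. If
$|X_{n,\bullet}|\to|Y_{n,\bullet}|$ is $(k-n)$-connected for all $n\geq0$, then
$|X|\to|Y|$ is $k$-connected.
\end{lem}

This is \cite[Lemma 2.4]{ERW}. It is stated there for fat realizations, which
in our situation are homotopy equivalent to the ordinary ones
\cite[Proposition A.1]{Seg}. The reason behind it is a dimension count: the
product of $\Delta^n$ with a cell of dimension $>k-n$ has dimension $>k$.

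\section{Cospans}

Here $\C$ is any category, $w\subset\C$ is a subcategory containing all
objects, and $\zeta\colon\C\to\C[w^{-1}]$ is the localization.

\begin{defn}
A \emph{cospan} $(f,s)$ from $A$ to $B$ is a diagram
\[A\stackrel{f}{\To}X\stackrel{s}{\longleftarrow}B\]
in $\C$ with $s$ in $w$. Let $F_\C(A,B)$ be the set of these cospans modulo the
equivalence relation generated by
\begin{equation}\label{rel}
(f,s)\sim(tf,ts),\qquad t\colon X\to Y\text{ in }w.
\end{equation}
We denote classes by $[f,s]$. The formula $g^*[f,s]=[fg,s]$ makes $F_\C(-,B)$ a
contravariant functor on $\C$, and
\[\varphi\colon F_\C(A,B)\To\C[w^{-1}](A,B),\qquad
\varphi[f,s]=\zeta(s)^{-1}\zeta(f),\]
is well defined and natural in $A$.
\end{defn}

\begin{lem}\label{yoneda}
If $F_\C(-,B)$ inverts the morphisms of $w$, then $\varphi$ is bijective for
every $A$.
\end{lem}

\begin{proof}
By hypothesis $F_\C(-,B)$ descends to $\C[w^{-1}]$. The map $\varphi$ is still
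natural there, because $\C[w^{-1}]$ is generated by the morphisms of $\C$ and
the inverses of those of $w$. For $\alpha\colon A\to B$ in $\C[w^{-1}]$ set
\[\psi(\alpha)=\alpha^*[1_B,1_B].\]
Naturality gives $\varphi\psi(\alpha)=\alpha$. Conversely, for a cospan $(f,s)$
we have $s^*[1_X,s]=[s,s]=[1_B,1_B]$, and therefore
\[\psi\varphi[f,s]=f^*(s^*)^{-1}[1_B,1_B]=f^*[1_X,s]=[f,s].\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{B}}

Throughout this section $\W$ is saturated with cylinders. We will deduce
Theorem \ref{B} from the next statement.

\begin{thm}\label{core}
The functor $\Pi(w\W)\to i\ho\W$ induced by $\zeta$ is an isomorphism of
groupoids.
\end{thm}

The first step is to check the hypothesis of Lemma \ref{yoneda} for $\C=\W$ and
$w=w\W$.

\begin{lem}\label{push}
For every object $B$, the functor $F_\W(-,B)$ inverts weak equivalences.
\end{lem}

\begin{proof}
By Lemma \ref{brown} it suffices to invert $j^*$ for a trivial cofibration
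$j\colon A\into A'$. Given a cospan $(f,s)$ from $A$ to $B$, form the push-out
\[\xymatrix{
A\ar[r]^-{f}\ar[d]_-{j}^-{\sim}&X\ar[d]^-{\bar\jmath}_-{\sim}&
B\ar[l]_-{s}^-{\sim}\\
A'\ar[r]_-{\bar f}&X\cup_AA'&}\]
and put $j_![f,s]=[\bar f,\bar\jmath s]$. This respects \eqref{rel}, since a
weak equivalence $X\we Y$ induces a weak equivalence $X\cup_AA'\we Y\cup_AA'$
by gluing. Now
\[j^*j_![f,s]=[\bar fj,\bar\jmath s]=[\bar\jmath f,\bar\jmath s]=[f,s].\]
For the other composite, take a cospan $(g,s)$ from $A'$ to $B$ and let $f=gj$.
The push-out provides $t\colon X\cup_AA'\to X$ with $t\bar f=g$ and
$t\bar\jmath=1$. By 2 out of 3, $t$ is a weak equivalence, so
\[j_!j^*[g,s]=[\bar f,\bar\jmath s]=[t\bar f,t\bar\jmath s]=[g,s].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The functor is the identity on objects. By Lemmas \ref{yoneda} and \ref{push},
the map $\varphi\colon F_\W(A,B)\to\ho\W(A,B)$ is bijective. By saturation,
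$\varphi[f,s]$ is invertible if and only if $f$ is a weak equivalence. Hence a
class corresponding to an isomorphism consists entirely of cospans in $w\W$,
and the other classes contain no such cospan. Among these cospans, the
relations \eqref{rel} are exactly those that define $F_{w\W}(A,B)$, the set
attached to $\C=w=w\W$. So $\varphi$ restricts to a bijection
$F_{w\W}(A,B)\to i\ho\W(A,B)$, natural for $A$ in $w\W$. This bijection is the
composite
\[F_{w\W}(A,B)\stackrel{\varphi}{\To}\Pi(w\W)(A,B)\To i\ho\W(A,B).\]
The functor $i\ho\W(-,B)$ inverts every morphism of $w\W$, hence so does
$F_{w\W}(-,B)$. Lemma \ref{yoneda}, now applied to $\C=w=w\W$, shows that the
first arrow is bijective. Therefore the second one is bijective as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We claim that the map $z_n$ in \eqref{z} is $(3-n)$-connected for all $n$.
\begin{itemize}
\item For $n=0$, its source and target are points.
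\item For $n=1,2$, Theorem \ref{core} applies to $S_n\W$, by Lemma \ref{S2} in
the case $n=2$. By Lemma \ref{nerve}, $z_n$ is bijective on $\pi_0$ and
$\pi_1$, and its target has trivial $\pi_2$. Thus $z_n$ is $2$-connected.
\item For $n=3$, it is bijective on vertices, hence surjective on $\pi_0$.
\item For $n>3$, there is nothing to check.
\end{itemize}
By Lemma \ref{real}, the map $|wS_\bullet\W|\to|i\ho S_\bullet\W|$ is
$3$-connected. It induces $\mu_0$, $\mu_1$ and $\mu_2$ on $\pi_1$, $\pi_2$ and
$\pi_3$, respectively. So $\mu_0$ and $\mu_1$ are bijective and $\mu_2$ is
surjective.
\end{proof}

\begin{rem}
Relation \eqref{rel} does not mention homotopies, but it does identify
homotopic maps. Indeed, by Lemma \ref{push} both $i_0^*$ and $i_1^*$ are
inverse to $p^*$, so $[Hi_0,s]=[Hi_1,s]$ for every cospan $(H,s)$ from $IA$ to
$B$. This is why the homotopy relation never had to be introduced.
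\end{rem}

\end{document}
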